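\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the restricted isometry property in levels\\ for subsampled isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restricted isometry property in levels yields uniform recovery of vectors that are sparse in levels. Li and Adcock proved that a multilevel subsampled isometry has this property under a condition on its local coherences. We give a short, elementary proof of their theorem. It rests on an exact identity that writes each squared measurement as a sum of averages of functions from finitely many fixed, finite families. Chernoff's bound and a union bound then finish the argument. No covering numbers, entropy integrals or concentration inequalities for suprema are used. The proof gives the theorem in full, and also removes one logarithmic factor from its measurement condition.
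\end{abstract}

\section{Introduction}\label{s:intro}

Uniform recovery guarantees in compressed sensing usually come from the Restricted Isometry Property (RIP) \cite{FR}. For signals such as wavelet coefficients, it is natural to count nonzero entries scale by scale. This leads to the \emph{sparsity in levels} model of Adcock, Hansen, Poon and Roman \cite{AHPR}, and to the \emph{Restricted Isometry Property in Levels} (RIPL) of Bastounis and Hansen \cite{BH}. Li and Adcock \cite{LA} gave a sufficient number of rows to draw from each sampling level of an isometry for the RIPL to hold.

\subsection{Aim of the paper}

Our aim is a simple proof of the main theorem of \cite{LA}. We keep all of its features: arbitrary levels, fully sampled initial levels, the factor $\delta^{-2}$, and a failure probability term that is not multiplied by the number of levels $r$. Its logarithmic factor
\[
r\log(2\tilde m)\log(2N)\log^2(2s)+\log(\epsilon^{-1})
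\qquad\text{becomes}\qquad
r\log(2N)\log^2(2s)+\log(\epsilon^{-1}).
\]
The whole argument consists of \S\ref{s:proof} and the two textbook inequalities proved in \S\ref{ss:scalar}. The only result it quotes is the scalar Khintchine inequality.

\subsection{Motivations}

The proof in \cite{LA} adapts the method of Rudelson and Vershynin \cite{RV}, as presented in \cite[Chpt.~12]{FR}. It symmetrizes the supremum, applies Dudley's inequality, estimates covering numbers in two regimes, and solves a self-bounding inequality for the expectation. A Talagrand-type deviation inequality then gives the probability. For a single level there are more elementary arguments, due to Bourgain \cite{Bou} and to Haviv and Regev \cite{HR}, but these lose in the dependence on $\delta$.

These proofs use Maurey's empirical method \cite{Pis} to \emph{approximate} a sparse vector by an average of random coordinate vectors. Much of their work goes into controlling the error. Here we use the fact that the average is \emph{unbiased}. If one takes its expectation instead of selecting a good realization, there is no approximation error to control. A fuller comparison with earlier proofs is in \S\ref{ss:further}.

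\section{Preliminaries}

\subsection{Notation}

On $\C^N$ we use the inner product $\ip{x}{a}=a^*x$, its norm $\|\cdot\|$ and the standard basis $e_1,\dots,e_N$. The convex hull of a set $V$ is $\conv(V)$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants only.

\subsection{Compressed sensing with local structure}

Fix \emph{sparsity levels} $0=M_0<M_1<\dots<M_r=N$ and \emph{sampling levels} $0=N_0<N_1<\dots<N_r=N$, and write
\[
I_l=\{M_{l-1}+1,\dots,M_l\},\qquad W_k=\{N_{k-1}+1,\dots,N_k\}.
\]
Let $U\in\C^{N\times N}$ be an isometry. The following notions go back to \cite{AHPR}. We use the versions in \cite{LA}.

\begin{definition}[Sparsity in levels]
Let $\mb s=(s_1,\dots,s_r)$ consist of integers $0\le s_l\le|I_l|$ with $s=s_1+\dots+s_r\ge1$. Then $\Sigma_{\mb s,\mb M}$ is the set of $x\in\C^N$ having at most $s_l$ nonzero entries in $I_l$, for each $l$.
\end{definition}

\begin{definition}[Multilevel random subsampling]\label{d:sampling}
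Let $0\le r_0\le r$. For $k\le r_0$, put $m_k=|W_k|$ and let $t_{k,1},\dots,t_{k,m_k}$ list the elements of $W_k$. For $k>r_0$, let $m_k\ge1$ and draw $t_{k,1},\dots,t_{k,m_k}$ uniformly from $W_k$, all draws being independent. With $p_k=m_k/(N_k-N_{k-1})$, the measurement matrix $A$ has the rows
\begin{equation}\label{e:A}
p_k^{-1/2}\,e_{t_{k,i}}^*U,\qquad i=1,\dots,m_k,\quad k=1,\dots,r.
\end{equation}
\end{definition}

Thus, as in \cite[\S4.1]{LA}, the first $r_0$ levels are fully sampled and a repeated draw gives a repeated row.

\begin{definition}[Local coherence in levels]
For $1\le k,l\le r$, put $\mu_{k,l}=\max\{|U_{ij}|^2: i\in W_k,\ j\in I_l\}$.
\end{definition}

\subsection{The restricted isometry property in levels}

\begin{definition}[RIP in levels \cite{BH}]
The restricted isometry constant in levels of $A$ is
\[
\delta_{\mb s,\mb M}=\sup\left\{\bigl|\|Ax\|^2-\|x\|^2\bigr|: x\in\Sigma_{\mb s,\mb M},\ \|x\|\le1\right\}.
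\]
\end{definition}

The main theorem of Li and Adcock \cite[Thm.~3.2]{LA} says that, for $0<\epsilon,\delta<1$, one has $\delta_{\mb s,\mb M}\le\delta$ with probability at least $1-\epsilon$ whenever
\begin{equation}\label{e:LA}
m_k\gtrsim\delta^{-2}(N_k-N_{k-1})\Bigl(\sum_{l=1}^r\mu_{k,l}s_l\Bigr)
\bigl(r\log(2\tilde m)\log(2N)\log^2(2s)+\log(\epsilon^{-1})\bigr)
\end{equation}
for all $k>r_0$, where $\tilde m=m_{r_0+1}+\dots+m_r$. Their Theorem 3.1 is the case $r_0=0$.

\subsection{Two scalar inequalities}\label{ss:scalar}

\begin{lemma}[Chernoff bound]\label{l:chernoff}
Let $\xi_1,\dots,\xi_n$ be independent real random variables with $|\xi_i|\le h$. For $0<\eta\le1$ and $u>0$, with probability at least $1-2e^{-u}$,
\[
\Bigl|\sum_i(\xi_i-\E\xi_i)\Bigr|\le\eta\sum_i\E|\xi_i|+\frac{hu}{\eta}.
\]
\end{lemma}

\begin{proof}
Scale so that $h=1$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\E e^{\pm\eta\xi_i}\le\exp(\pm\eta\E\xi_i+\eta^2\E|\xi_i|)$. Multiply over $i$ and apply Markov's inequality for each sign.
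\end{proof}

\begin{lemma}[Moments of a sample mean]\label{l:moment}
Let $\xi_1,\dots,\xi_n$ be independent copies of a bounded complex random variable $\xi$. For every integer $q\ge1$,
\[
\E\Bigl|\frac1n\sum_i\xi_i-\E\xi\Bigr|^{2q}\le\Bigl(\frac{4q}{n}\Bigr)^q\,\E|\xi|^{2q}.
\]
\end{lemma}

\begin{proof}
For independent uniform signs $\rho_i$ and $c\in\C^n$, Khintchine's inequality \cite[Thm.~8.5]{FR} gives $\E|\sum_i\rho_ic_i|^{2q}\le\frac{(2q)!}{2^qq!}\|c\|^{2q}\le q^q\|c\|^{2q}$. Let the $\xi_i'$ be further independent copies of $\xi$. By the inequalities of Jensen, Khintchine and Minkowski, in that order,
\[
\E\Bigl|\sum_i(\xi_i-\E\xi)\Bigr|^{2q}
\le\E\Bigl|\sum_i\rho_i(\xi_i-\xi_i')\Bigr|^{2q}
\le q^q\,\E\Bigl(\sum_i|\xi_i-\xi_i'|^2\Bigr)^q
\le(4qn)^q\,\E|\xi|^{2q}.\qedhere
\]
\end{proof}

\section{Main results}

\begin{theorem}[Subsampled isometries and the RIPL]\label{t:main}
There is an absolute constant $C$ with the following property. Let $U\in\C^{N\times N}$ be an isometry, $0<\epsilon,\delta<1$ and $0\le r_0\le r$, and let $A$ be as in Definition \ref{d:sampling}. Put $L=r\log(2N)\log^2(2s)+\log(\epsilon^{-1})$. If
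\begin{equation}\label{e:main}
m_k\ge C\,\delta^{-2}(N_k-N_{k-1})\Bigl(\sum_{l=1}^r\mu_{k,l}s_l\Bigr)L,\qquad k=r_0+1,\dots,r,
\end{equation}
then $\delta_{\mb s,\mb M}\le\delta$ with probability at least $1-\epsilon$.
\end{theorem}

If $r_0=r$, then $A=U$ and there is nothing to prove. Otherwise $\log(2\tilde m)\ge\log2$, so \eqref{e:LA} implies \eqref{e:main}. Hence Theorem \ref{t:main} contains the theorem of Li and Adcock. We deduce it from a statement that does not mention levels.

\begin{theorem}[Convex hulls of finite sets]\label{t:hull}
Let $V\subset\C^N$ be finite and nonempty, let $J\ge1$ be an integer and let $K>0$. Let $X_1,\dots,X_m$ be independent random vectors in $\C^N$. Suppose that, for all $v\in V$, all $i$ and all $z\in\C^N$,
\begin{equation}\label{e:hyp}
\|v\|^2\le2^J,\qquad|\ip{v}{X_i}|^2\le K,\qquad\sum_{i=1}^m\E|\ip{z}{X_i}|^2\le\|z\|^2.
\end{equation}
Let $0<\epsilon,\delta<1$ satisfy
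\begin{equation}\label{e:K}
K\bigl(J^2\log|V|+\log(2/\epsilon)\bigr)\le10^{-6}\delta^2.
\end{equation}
Then, with probability at least $1-\epsilon$, every $x\in\conv(V)$ with $\|x\|\le1$ satisfies
\[
\Bigl|\sum_{i=1}^m\bigl(|\ip{x}{X_i}|^2-\E|\ip{x}{X_i}|^2\bigr)\Bigr|\le\delta.
\]
\end{theorem}

Both theorems are proved in \S\ref{s:proof}.

\subsection{The case of 1D Fourier sampling with Haar wavelet sparsity}

Let $N=2^r$ and $U=F\Phi$, where $F$ is the unitary Fourier matrix and the columns of $\Phi$ are the discrete Haar basis. Order the rows by dyadic frequency bands and the columns by wavelet scales, so that $N_k=M_k=2^k$ for $k\ge1$; see \cite[\S2.4]{LA}.

\begin{corollary}[RIPL for the 1D Fourier/Haar system]
In this setting, $\delta_{\mb s,\mb M}\le\delta$ with probability at least $1-\epsilon$ provided that
\[
m_k\gtrsim\delta^{-2}\Bigl(\sum_{l=1}^r2^{-|k-l|}s_l\Bigr)\bigl(\log^2(2N)\log^2(2s)+\log(\epsilon^{-1})\bigr),\qquad k>r_0.
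\]
\end{corollary}

\begin{proof}
By \cite[Lem.~1]{AHR}, $\mu_{k,l}\lesssim2^{-k}2^{-|k-l|}$. Insert this in \eqref{e:main}, together with $N_k-N_{k-1}\le2^k$ and $r\lesssim\log(2N)$.
\end{proof}

This is the Fourier/Haar guarantee of \cite{LA} with one logarithm fewer.

\subsection{Further discussion}\label{ss:further}

The theorem of \cite{LA} was extended to infinite dimensions in \cite{AAH}, with a logarithmic factor of the same form. The simplifications and refinements of the method that we know of concern a single level.

Dirksen \cite{Dir} removes the deviation inequality by using a tail bound from generic chaining, but still needs the entropy estimates. Andersson and Str\"omberg \cite{AS} use only one covering estimate and carry out the chaining by hand. They keep the symmetrization of the supremum and the self-bounding step.

The closest argument to ours is that of Haviv and Regev \cite{HR}, which follows Bourgain \cite{Bou} and also ends with Chernoff's bound and a union bound. It selects a Maurey approximation at each scale, partitions the rows by the first scale at which they appear large, and treats badly approximated rows separately. Its simpler version costs a factor $\delta^{-4}$. A second version, with doubly indexed families, reduces this to $\delta^{-2}$ times powers of $\log(1/\delta)$. Our identity makes the selection, the partition, the exceptional rows and the second index unnecessary.

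Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR} recast these ideas in terms of generic chaining. For $r=1$ and $\kappa=N\mu_{1,1}$, their condition is $m\gtrsim\delta^{-2}\kappa s\log(eN)\log^2(\kappa s/\delta)$. Theorem \ref{t:main} has $\log^2(2s)$ in place of the last factor. Burstein, Iosevich and Krause \cite{BIK} recently used entropic mirror descent to show that on the order of $\delta^{-5}s\log(2eN/s)\log(2s/\delta)$ rows suffice when $\kappa=1$. For fixed $\delta$, that bound is better than ours by at least a factor $\log(2s)$.

The bounds in \cite{HR,BDJR,BIK} do not contain \eqref{e:LA}, even for $r=1$. For bounded $s$ and $\delta=N^{-1/3}$, each of them exceeds it by a factor of order at least $\log N$.

\section{Proof of Theorems \ref{t:main} and \ref{t:hull}}\label{s:proof}

There are three steps. We first place the unit vectors of $\Sigma_{\mb s,\mb M}$ in the convex hull of a small set $V$. We then decompose $|\ip{x}{a}|^2$ exactly, for $x\in\conv(V)$, using finite families of functions of $a$. Finally, we apply Chernoff's bound to each of these functions.

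Several ingredients are borrowed. Drawing one coordinate from each sparsity level comes from \cite{LA}. Balancing the cardinality of a family against the magnitude of its members is the idea of \cite{Bou,HR}. Moments of order $\log s$ were used in Maurey's method in \cite{CGV,AS}. Comparing a function of a sample mean with its values on half samples is the antithetic device of multilevel Monte Carlo \cite{GS,BG}. The new ingredient, as far as we know, is Lemma \ref{l:dec}.

\subsection{Setup: Theorem \ref{t:hull} implies Theorem \ref{t:main}}

For $k>r_0$ and $i\le m_k$, let $X_{k,i}=p_k^{-1/2}U^*e_{t_{k,i}}$. These vectors are independent, and
\[
\sum_{k>r_0}\sum_{i=1}^{m_k}\E|\ip{z}{X_{k,i}}|^2=\sum_{t>N_{r_0}}|(Uz)_t|^2\le\|z\|^2,\qquad z\in\C^N.
\]
The first $N_{r_0}$ rows of $A$ are those of $U$, and $\|Ux\|=\|x\|$. Therefore
\begin{equation}\label{e:dev}
\|Ax\|^2-\|x\|^2=\sum_{k>r_0}\sum_{i=1}^{m_k}\bigl(|\ip{x}{X_{k,i}}|^2-\E|\ip{x}{X_{k,i}}|^2\bigr).
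\end{equation}

Let $V$ be the set of all vectors
\[
v=\sum_{l=1}^r\omega_l\sqrt{2s_l\theta_l}\;e_{j_l},\qquad
j_l\in I_l,\quad\omega_l\in\{\pm1,\pm\mathrm i\},\quad
\theta_l\in\Bigl\{0,\frac1r,\frac2r,\dots,1\Bigr\},\quad\sum_{l=1}^r\theta_l\le2.
\]
We claim that every $x\in\Sigma_{\mb s,\mb M}$ with $\|x\|\le1$ lies in $\conv(V)$. Let $x^{(l)}$ be the part of $x$ supported in $I_l$, and put $\theta_l=\lceil r\|x^{(l)}\|^2\rceil/r$, so that $\sum_l\theta_l\le2$. By Cauchy--Schwarz,
\[
\sum_{j\in I_l}\bigl(|\operatorname{Re}x_j|+|\operatorname{Im}x_j|\bigr)\le\sqrt{2s_l\theta_l}.
\]
So $x^{(l)}$ is a convex combination of the vectors $\omega\sqrt{2s_l\theta_l}\,e_j$ with $j\in I_l$ and $\omega\in\{\pm1,\pm\mathrm i\}$. A sum of convex hulls is the convex hull of the sum, which proves the claim.

Since $r\le N$, we have $|V|\le(4N(r+1))^r\le(2N)^{3r}$. Each $v\in V$ has $\|v\|^2\le2s$, so we take $J=\lceil\log_2(2s)\rceil$. By Cauchy--Schwarz and \eqref{e:main},
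\[
|\ip{v}{X_{k,i}}|^2\le\frac1{p_k}\Bigl(\sum_{l=1}^r\sqrt{2\mu_{k,l}s_l\theta_l}\Bigr)^2
\le\frac4{p_k}\sum_{l=1}^r\mu_{k,l}s_l\le\frac{4\delta^2}{CL}=:K.
\]
This verifies \eqref{e:hyp}. Also $J^2\log|V|+\log(2/\epsilon)\lesssim L$, so \eqref{e:K} holds when $C$ is large enough. Theorem \ref{t:hull} and \eqref{e:dev} now give Theorem \ref{t:main}. \qed

\subsection{Decomposition of $|\ip{x}{a}|^2$}

A point of $\conv(V)$ is the mean of a random element $Z$ of $V$. We write $\E_Z$ for expectation over $Z$ and its independent copies. It is always a finite weighted sum, and it does not involve the $X_i$.

\begin{lemma}[Exact decomposition]\label{l:dec}
Let $V\subset\C^N$ be finite and nonempty, and let $J\ge1$ be an integer. There are finite families $\cG_0,\dots,\cG_J$ of real Borel functions on $\C^N$, with
\begin{equation}\label{e:size}
\log|\cG_j|\le256\,J\,2^j\log|V|,\qquad|g|\le2^{1-j}\quad\text{for all }g\in\cG_j,
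\end{equation}
that have the following property. For every random element $Z$ of $V$, with mean $x$, there are random elements $g_j$ of $\cG_j$, built from copies of $Z$, such that
\begin{align}
\sum_{j=0}^J\E_Z\,g_j(a)&=|\ip{x}{a}|^2,\label{e:identity}\\
\sum_{j=0}^J\E_Z|g_j(a)|&\le33\bigl(|\ip{x}{a}|^2+2^{-J}\,\E_Z|\ip{Z}{a}|^2\bigr)\label{e:abs}
\end{align}
for all $a\in\C^N$ with $\max_{v\in V}|\ip{v}{a}|\le1$.
\end{lemma}

\begin{proof}
\emph{The families.} Put $n_j=64J2^j$ and $b_a(y,z)=\operatorname{Re}\bigl(\ip{y}{a}\overline{\ip{z}{a}}\bigr)$. For $0\le j\le J$, define the truncation $T_j(\lambda)=\lambda$ if $|\lambda|\le2^{-j}$ and $T_j(\lambda)=0$ otherwise. Put $T_{J+1}=0$. Let $\cG_j$ consist of the functions
\begin{equation}\label{e:g}
g(a)=\frac14\sum_{\alpha,\beta=1}^2T_j\bigl(b_a(y_\alpha,z_\beta)\bigr)
-T_{j+1}\Bigl(\frac14\sum_{\alpha,\beta=1}^2b_a(y_\alpha,z_\beta)\Bigr),
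\end{equation}
where each of $y_1,y_2,z_1,z_2$ is an average of $n_j$ elements of $V$, with repetitions allowed. There are at most $|V|^{4n_j}$ such functions, and each is bounded by $2^{1-j}$. This is \eqref{e:size}.

Given $Z$, let $Y_j$ be the average of $n_j$ independent copies of $Z$. Define $g_j$ by taking $y_1,y_2,z_1,z_2$ in \eqref{e:g} to be independent copies of $Y_j$.

\emph{The identity.} Fix $a$ and put $c_j=\E_ZT_j(b_a(Y_j,Y_j'))$, where $Y_j'$ is an independent copy of $Y_j$. By bilinearity, the argument of $T_{j+1}$ in \eqref{e:g} equals
\[
b_a\Bigl(\frac{y_1+y_2}2,\frac{z_1+z_2}2\Bigr).
\]
The two midpoints are independent copies of $Y_{j+1}$, so $\E_Zg_j(a)=c_j-c_{j+1}$. As $c_{J+1}=0$, the sum in \eqref{e:identity} telescopes to $c_0$. Since $|b_a(Y_0,Y_0')|\le1$, the truncation $T_0$ has no effect. Independence then gives $c_0=b_a(x,x)=|\ip{x}{a}|^2$.

\emph{The absolute values.} Put $\tau=|\ip{x}{a}|$ and $\sigma^2=\E_Z|\ip{Z}{a}|^2$, and let $j<J$. If $|\ip{w}{a}|^2\le2^{-j-1}$ for each of $w=y_1,y_2,z_1,z_2$, then neither truncation in \eqref{e:g} has any effect, and $g_j(a)=0$. Now $|\ip{w}{a}|^2\le2\tau^2+2|\ip{w-x}{a}|^2$. So $g_j(a)\ne0$ requires either that $\tau^2>2^{-j-3}$, or that $|\ip{w-x}{a}|^2>2^{-j-3}$ for one of the four vectors $w$. By Markov's inequality, Lemma \ref{l:moment} with $q=J$, and $|\ip{Z}{a}|\le1$,
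\[
\Prob_Z\bigl(|\ip{Y_j-x}{a}|^2>2^{-j-3}\bigr)
\le\Bigl(\frac{2^{j+3}\cdot4J}{n_j}\Bigr)^J\E_Z|\ip{Z}{a}|^{2J}\le2^{-J}\sigma^2.
\]
Using $|g_j|\le2^{1-j}$ and summing two geometric series, we get
\[
\sum_{j<J}\E_Z|g_j(a)|
\le\sum_{j:\,2^{-j}<8\tau^2}2^{1-j}+4\cdot2^{-J}\sigma^2\sum_{j\ge0}2^{1-j}
\le32\tau^2+16\cdot2^{-J}\sigma^2.
\]
For the last term, $T_{J+1}=0$ gives
\[
\E_Z|g_J(a)|\le\E_Z|b_a(Y_J,Y_J')|\le\E_Z|\ip{Y_J}{a}|^2\le\tau^2+\sigma^2/n_J\le\tau^2+2^{-J}\sigma^2.
\]
Adding the two bounds proves \eqref{e:abs}.
\end{proof}

\subsection{Estimate for the deviation: proof of Theorem \ref{t:hull}}

Take the families $\cG_j$ of Lemma \ref{l:dec}, and put
\[
a_i=X_i/\sqrt K,\qquad\eta=\delta/132,\qquad u_j=\log\bigl(2^{j+2}|\cG_j|/\epsilon\bigr).
\]
By Lemma \ref{l:chernoff} and a union bound, outside an event of probability at most $\sum_j2|\cG_j|e^{-u_j}\le\epsilon$ we have
\begin{equation}\label{e:good}
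\Bigl|\sum_{i=1}^m\bigl(g(a_i)-\E g(a_i)\bigr)\Bigr|\le\eta\sum_{i=1}^m\E|g(a_i)|+\frac{2^{1-j}u_j}{\eta}
\qquad\text{for all }0\le j\le J,\ g\in\cG_j.
\end{equation}
Fix an outcome for which \eqref{e:good} holds. Let $x\in\conv(V)$ with $\|x\|\le1$, and choose a random element $Z$ of $V$ with mean $x$. By \eqref{e:hyp}, both \eqref{e:identity} and \eqref{e:abs} apply to every possible value of $a_i$. Put $g=g_j$ in \eqref{e:good}, take $\E_Z$, sum over $j$ and multiply by $K$. Using the triangle inequality and \eqref{e:identity} on the left, and \eqref{e:abs} and \eqref{e:hyp} on the right, we obtain
\[
\Bigl|\sum_{i=1}^m\bigl(|\ip{x}{X_i}|^2-\E|\ip{x}{X_i}|^2\bigr)\Bigr|
\le33\eta\bigl(\|x\|^2+2^{-J}\E_Z\|Z\|^2\bigr)+\frac K\eta\sum_{j=0}^J2^{1-j}u_j.
\]
The first term on the right is at most $66\eta=\delta/2$. By \eqref{e:size},
\[
\sum_{j=0}^J2^{1-j}u_j\le512J(J+1)\log|V|+4\log(8/\epsilon)\le1024\bigl(J^2\log|V|+\log(2/\epsilon)\bigr).
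\]
So by \eqref{e:K} the second term is at most $132\cdot1024\cdot10^{-6}\delta<\delta/2$. \qed

\section{Conclusions}

The RIPL for multilevel subsampled isometries follows from one telescoping identity, two scalar inequalities and a union bound. The decomposition is exact and does not depend on $\delta$ or on the number of measurements. This is why neither quantity appears inside a logarithm in \eqref{e:main}.

Two questions are not settled by this argument. Li and Adcock expect the factor $r$ in \eqref{e:LA} to be removable. It remains in \eqref{e:main}, where it enters only through $\log|V|$. It would also be interesting to know whether an exact decomposition can give the single power of $\log(2s)$ found in \cite{BIK} while keeping the factor $\delta^{-2}$.

\end{document}
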